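\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gys}{Gys}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\PL}{\mathrm{PL}}
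\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fD}{\mathfrak D}

\title{The automorphic commutator relation via conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D24; Secondary 11F67, 14H60}
\keywords{Relative Langlands program, automorphic commutator relation, period sheaves, fusion, conics}

\begin{document}

\begin{abstract}
We give a short proof of the automorphic commutator relation, conjectured by Liu and Wang and first proved by Liu. Liu's proof takes place on the infinite-type classifying stack of formal multidisks. We show that the finite-type family of two-pointed plane conics is enough. For this family, the original excision argument of Liu and Wang needs no extra hypothesis. Moreover, over an affine base, the formal neighborhood of two sections of any smooth curve is isomorphic to that of two sections of a conic. Jouanolou's trick then gives the relation for every smooth projective curve.
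\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Yun and Zhang \cite{YZ} expressed higher derivatives of $L$-functions over function fields as intersection numbers on moduli of shtukas. Liu and Wang \cite{LW} placed such formulas within the relative Langlands duality of \cite{BZSV}, deriving them from a Clifford algebra that acts on geometric periods. The same mechanism is used in \cite{Wang,CW}.

The Clifford relations come from the automorphic commutator relation \cite[Conjecture~4.45]{LW}. Liu and Wang proved it for curves of genus other than one, under three vanishing hypotheses \cite[Theorem~4.47]{LW}. Liu \cite[Main Theorem~A]{Liu} proved it in general. This article gives a simpler proof of Liu's theorem.

\subsection{Notations and Settings}\label{sec:setting}
Our conventions, including those on signs and parity, are those of \cite{LW}.

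\subsubsection{Geometric data}
Over $\mathbb F_q$, fix a split connected reductive group $G$, a smooth affine $G$-variety $X$, and a smooth projective geometrically connected curve $C$. The dual group $\check G$ is defined over an $\ell$-adic coefficient field $k$, with $\ell\nmid q$. The symbol $\langle n\rangle$ denotes the shift by $n$ with Tate twist $n/2$. The period sheaf $\mathcal P_X$ on $\Bun_G$ is the $!$-pushforward of the constant sheaf from the stack of $G$-bundles on $C$ with a section of the associated $X$-bundle.

\subsubsection{Automorphic cohomological correspondences}
Put $I=\{1,\dots,r\}$. For $m\in I$, let $V^m$ be a finite-dimensional representation of $\check G$, and let $c^{\loc}_{V^m}$ be a local special correspondence of degree $d_m$ (\S\ref{sec:plancherel}). Write $V^I=\boxtimes_m V^m$ and $d_I=\sum_m d_m$. To these data, \cite[Definition~4.41]{LW} attaches a cohomological correspondence on the global Hecke stack,
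\begin{equation}\label{eq:corr}
c_{V^I}\in\Corr_{\Hk^{\mathrm{glob}}_{G,I},\,\IC_{V^I}}\bigl(\mathcal P_X,\mathcal P_X\langle d_I-2r\rangle\bigr).
\end{equation}

\subsubsection{Two adjacent legs}
Fix $1\le x<r$, and put $V=V^x$, $W=V^{x+1}$ and $d=d_x+d_{x+1}$. Composing these two legs in the opposite order gives a second element $c_{V^{I,\mathrm{sw}}}$ of the group in \eqref{eq:corr}. The hypothesis of the conjecture, recalled as Assumption~\ref{ass}, is that $[c_V^{\loc},c_W^{\loc}]=\hbar\,c^{\loc}_{V\otimes W}$ for a unique local special correspondence $c^{\loc}_{V\otimes W}$. Replacing the two legs by a single leg carrying $c^{\loc}_{V\otimes W}$ gives a correspondence $c_{V^{[I]}}$ with $r-1$ legs. Let $\Delta^{\Hk}_{x,x+1}$ be the map of Hecke stacks that doubles this leg.

\subsection{Main result}

\begin{maintheorem}[Automorphic commutator relation]\label{thm:A}
If Assumption~\ref{ass} holds, then in the group \eqref{eq:corr}
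\begin{equation}\label{eq:A}
c_{V^I}-c_{V^{I,\mathrm{sw}}}=\Delta^{\Hk}_{x,x+1,!}\,c_{V^{[I]}}.
\tag{A}
\end{equation}
\end{maintheorem}

\subsection{Idea of the proof: conics}

\subsubsection{The approaches of \cite{LW} and \cite{Liu}}
Liu and Wang reduce \eqref{eq:A} to the vanishing of a semi-local class $\epsilon$ over $C^2$. This class vanishes on the diagonal and on its complement. By excision, $\epsilon=\Gys(\epsilon_0)$ with $c_1(T_C)\,\epsilon_0=0$. Their extra hypotheses serve to cancel $c_1(T_C)$.

Liu runs the same argument over the stack $\mathcal M_2$ of all formal multidisks with two marked sections. There the collision divisor classifies pointed formal disks, and its normal bundle has Chern class $\hbar$, which can be cancelled by assumption. Most of the work in \cite{Liu} lies in establishing the geometry of $\mathcal M_2$ and transporting the sheaf theory to it.

\subsubsection{The approach of this article}
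We use the stack $\cN$ of plane conics with two marked smooth points, where the conic must be smooth if the points coincide. It is the quotient of a smooth variety of dimension seven by $\mathrm{PGL}_3$. Its collision divisor is the classifying stack of $\Aut(\mathbb P^1,0)$, so the argument of Liu and Wang succeeds over $\cN$. The passage to other curves rests on the following elementary fact, whose terms are defined in \S\ref{sec:curves} and \S\ref{sec:N}.

\begin{maintheorem}[Conic normal form]\label{thm:B}
Let $T$ be an affine scheme of finite type over $\mathbb F_q$. The multidisk of any two-pointed curve over $T$ is isomorphic to the multidisk of the two-pointed conic classified by some morphism $T\to\cN$.
\end{maintheorem}

We apply this to an affine scheme $T$ that is an affine-space bundle over $C^2$. The identity over $\cN$ pulls back to $T$, and homotopy invariance gives it over $C^2$.

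The stack $\mathcal M_2$ is never formed. We therefore do not need its pro-smooth presentation and coordinate changes \cite[Proposition~4.1, Lemma~4.2]{Liu}. Nor do we need to descend the collision divisor, its normal bundle and the fusion isomorphism along an infinite-type groupoid \cite[Proposition~4.1, Lemmas~4.3 and~5.1]{Liu}. Our Gysin maps come from cycle classes of smooth divisors in finite type, which replaces the comparison with $[\mathbb A^1/\mathbb G_m]$ in \cite[Lemma~4.8, \S7.2]{Liu}. In exchange we prove Main Theorem~\ref{thm:B}, which comes down to a linear relation among five vectors in a space of dimension four.

\subsubsection{Related ideas in the literature}
The excision argument is due to Liu and Wang \cite[\S4.6.4]{LW}, who also suggested a reduction to the affine line \cite[Remark~4.49]{LW}; compare Remark~\ref{rem:lines}. The idea of cancelling $\hbar$ over a base that does not depend on $C$, and specializing afterwards, is Liu's. Our description of the special correspondences follows \cite[\S5.3]{Liu}, but no result of that paper is assumed. As in \cite{Liu}, the passage from semi-local to global is quoted from \cite{LW}.

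Multidisks are studied in \cite{Nafcha}, and the \'etale-local nature of factorization structures in \cite{Cliff}. Nodal curves of genus zero are a familiar model for configurations of little disks; see for example \cite{Vaintrob}. Lemma~\ref{lem:fusion} is the usual fusion argument \cite{MV,Zhu}. The affine-space bundle in \S\ref{sec:proof} is Jouanolou's \cite{Jou}.

\subsection{Organization of the paper}
Sections~\ref{sec:conventions} and~\ref{sec:families} contain definitions. Section~\ref{sec:conics} proves Main Theorem~\ref{thm:B}. Section~\ref{sec:hecke} writes out the semi-local constructions for a family of curves. Section~\ref{sec:identity} proves the commutator identity for conics, and Section~\ref{sec:proof} deduces Main Theorem~\ref{thm:A}.

\subsection{Generative AI usage}
This article, including its proofs, was written by an AI model.

\section{Notations and Conventions}\label{sec:conventions}

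\subsection{Sheaf theory}
We work with \'etale sheaves as in \cite[\S4.1]{LW}. Besides proper base change and the projection formula, we use three standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} \emph{Excision} \cite[Proposition~4.12]{LW}. A finitely presented closed immersion $i$ with open complement $j$ gives exact triangles $j_!j^*\cF\to\cF\to i_*i^*\cF$.
\item\label{S2} \emph{Pro-smooth base change} \cite[Proposition~4.10]{LW}. Let $i$ be a closed immersion into an algebraic stack $B$ of finite type, and let $p:P\to B$ be a morphism. Suppose that $P$ has a pro-smooth atlas by an affine scheme which is pro-smooth over $B$. Then $p^*i^!\to i^!p^*$ is an isomorphism, where base changes of $p$ and $i$ keep their names.
\item\label{S3} \emph{Homotopy invariance.} Call a morphism an \emph{affine-space bundle} if its base change to any affine scheme $S$ is, \'etale locally on $S$, of the form $S\times\mathbb A^n\to S$ with $n\le\infty$. Pullback along such a morphism is fully faithful.
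\end{enumerate}

\subsection{The Plancherel algebra}\label{sec:plancherel}
Let $\Aut(D)$ be the automorphism group of the pointed formal disk $D=\operatorname{Spf}\mathbb F_q[\![t]\!]$. The class $\hbar$ on the classifying stack $\mathbb B\Aut(D)$ is the first Chern class of the tangent line at the origin. Put
\[
P^{\loc}=L^+X/(L^+G\rtimes\Aut(D))\ \subset\ Y^{\loc}=LX/(L^+G\rtimes\Aut(D)),
\]
and let $\delta$ be the pushforward to $Y^{\loc}$ of the constant sheaf on $P^{\loc}$. A representation $U$ of $\check G$ has a Satake sheaf $\IC_U$ on the loop-rotated Hecke stack $\Hk^{\loc}$, and $\IC_U$ acts on sheaves on $Y^{\loc}$. The Plancherel algebra $\PL_{X,\hbar}$ satisfies
\[
M^n_U:=\Hom^0_{\check G}\bigl(U\langle-n\rangle,\PL_{X,\hbar}\bigr)=\Hom^0\bigl(\IC_U*\delta,\ \delta\langle n\rangle\bigr).
\]
Elements of $M^n_U$ are the \emph{local special correspondences} of degree $n$. They multiply by composition. Omitting shifts of morphisms, we thus have
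\begin{equation}\label{eq:bracket}
[c_V^{\loc},c_W^{\loc}]
=c_V^{\loc}\circ(\IC_V*c_W^{\loc})-c_W^{\loc}\circ(\IC_W*c_V^{\loc})\circ(\sigma*\delta)\ \in M^d_{V\otimes W}.
\end{equation}
Here $\sigma:\IC_V\star\IC_W\to\IC_W\star\IC_V$ is the commutativity constraint. Its pullback to any smooth curve is the restriction to the diagonal of the fusion isomorphism for that curve; see \cite[\S5]{MV} and \cite[\S5.4]{Zhu}.

\begin{assumption}[{\cite[Setting~4.42, Assumption~4.43]{LW}}]\label{ass}
The map $\hbar:M^{d-2}_{V\otimes W}\to M^d_{V\otimes W}$ is injective, and $[c_V^{\loc},c_W^{\loc}]=\hbar\,c^{\loc}_{V\otimes W}$ for some $c^{\loc}_{V\otimes W}\in M^{d-2}_{V\otimes W}$.
\end{assumption}

\section{Two-pointed Curves and Moduli Spaces}\label{sec:families}

In this section, we recall the semi-local spaces, allowing the curve to vary.

\subsection{Two-pointed curves}\label{sec:curves}
A \emph{two-pointed curve} over a stack $B$ is a smooth separated schematic morphism $\mathcal C\to B$ of relative dimension one, with two sections $s_1,s_2$ that may meet.

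Given $\Spec R\to B$, let $A$ be the ring of functions on the formal completion of $\mathcal C_R$ along the divisor $s_1+s_2$. The \emph{multidisk} is $\fD=\Spec A$ with its two ordered sections. Their ideals $I_1,I_2\subset A$ are invertible. We put $J=I_1I_2$. For integers $m\le n$, the $R$-module $J^m/J^n$ is projective of rank $2(n-m)$, and its formation commutes with base change.

\subsection{Families}
By a \emph{family} we mean a two-pointed curve over a smooth algebraic stack $B$ of finite type over $\mathbb F_q$, such that the collision locus $Z=\{s_1=s_2\}$ is a smooth divisor. We name a family by its base. For instance, $C^2$ is a family, with curve $C\times C^2$ and the tautological sections.

Over $Z$ the multidisk is a pointed formal disk. It is classified by a map $\nu:Z\to\mathbb B\Aut(D)$. Since $\mathcal O_B(Z)=s_2^*\mathcal O_{\mathcal C}(s_1)$, the normal bundle $N_Z$ is the tangent line to $\mathcal C$ at the marked point. Hence
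\begin{equation}\label{eq:normal}
c_1(N_Z)=\nu^*\hbar.
\end{equation}

A \emph{morphism of families} is a map $f:B'\to B$ together with an isomorphism between the multidisks of $\mathcal C'$ and $f^*\mathcal C$, functorial in $R$ and respecting the sections. No map between the curves themselves is required. Such a morphism satisfies $Z'=f^{-1}(Z)$ scheme-theoretically, and $\nu'=\nu\circ f$.

\subsection{Moduli spaces}
A family defines the following stacks over $B$.
\begin{itemize}
\item $Y_B$ classifies a $G$-bundle $\mathcal E$ on $\fD$ with a section $\xi$ of the associated $X$-bundle over $\fD\setminus(s_1\cup s_2)$.
\item $P_B\subset Y_B$ is the locus where $\xi$ is regular on $\fD$. After embedding $X$ in a representation of $G$, it is locally cut out by the vanishing of finitely many polar coefficients. Let $\delta_B$ be the pushforward of its constant sheaf to $Y_B$.
\item $\Hk_B$ classifies two $G$-bundles on $\fD$ with an isomorphism away from $s_1\cup s_2$. For $a=1,2$, the stack $\Hk_{B,a}$ is defined with $s_a$ in place of $s_1\cup s_2$.
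\end{itemize}
Completion along $s_a$ gives maps $r_a:P_B\to P^{\loc}$ and $\Hk_{B,a}\to\Hk^{\loc}$. Let $\IC_{U,a}$ be the pullback of $\IC_U$ along the second map.

A sheaf $K$ with bounded support on one of these Hecke stacks acts on sheaves on $Y_B$ by $K*\cF=h_{L,!}(K\otimes h_R^*\cF)$. Here $h_L,h_R$ are the two projections to $Y_B$ from the stack of modifications equipped with a section $\xi$; they are proper on the support of $K$. Convolution is normalized by $(K\star K')*\cF=K*(K'*\cF)$. On $\Hk_B$ we put
\[
K_{V,W}=\IC_{V,1}\star\IC_{W,2},\qquad K_{W,V}=\IC_{W,2}\star\IC_{V,1}.
\]

These stacks are defined by the multidisk alone. By proper base change, the sheaves and actions just defined are therefore compatible with morphisms of families. For the same reason their restrictions to $Z$ are the pullbacks under $\nu$ of their local versions. In particular,
\begin{equation}\label{eq:restrict}
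\delta_B|_Z=\nu^*\delta,\qquad (K_{V,W}*\delta_B)|_Z=\nu^*(\IC_{V\otimes W}*\delta).
\end{equation}

\section{Geometry of Two-pointed Conics}\label{sec:conics}

In this section, we define $\cN$ and prove Main Theorem~\ref{thm:B}. The arguments are valid in every characteristic.

\subsection{The family of conics}\label{sec:N}
Let $\mathcal Q\to\mathbb P^5$ be the universal plane conic, and let $\mathcal Q^{\sm}\subset\mathcal Q$ be the open set where this map is smooth. From $\mathcal Q^{\sm}\times_{\mathbb P^5}\mathcal Q^{\sm}$, remove the closed set of triples $(Q,s,s)$ with $Q$ singular. Let $\cN$ be the quotient stack of the result by $\mathrm{PGL}_3$. It carries the two-pointed curve $(Q^{\sm},s_1,s_2)$. This is a family, because $\mathcal Q^{\sm}\to\mathbb P^5$ is smooth of relative dimension one.

\begin{lemma}\label{lem:collision}
For the family $\cN$, the map $\nu:Z\to\mathbb B\Aut(D)$ is an affine-space bundle.
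\end{lemma}

\begin{proof}
A smooth conic is the same thing as an anticanonically embedded smooth curve of genus zero. So $Z=\mathbb BH$, where
\[
H=\Aut(\mathbb P^1,0)=\{t\mapsto \alpha t/(1+\beta t):\ \alpha\text{ invertible}\},
\]
and $\nu$ is induced by $H\subset\Aut(D)$. The expansion $\alpha t-\alpha\beta t^2+\cdots$ shows that $H$ maps isomorphically onto the group of $2$-jets of elements of $\Aut(D)$. The fiber of $\nu$ is therefore
\[
\Aut(D)/H\cong\{t+\gamma_3t^3+\gamma_4t^4+\cdots\}\cong\mathbb A^\infty.\qedhere
\]
\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Write $T=\Spec R$, and use the notation of \S\ref{sec:curves}.

\emph{Step 1: the conic.}
The $R$-module $J^{-1}/A$ is projective of rank two. Choose an $R$-submodule $E\subset J^{-1}$ that maps isomorphically onto it. Multiplication gives a map
\[
\mu:E\oplus\Sym^2E\longrightarrow J^{-2}/A
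\]
between projective modules of ranks five and four. At a geometric point of $T$ there are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $s_1\ne s_2$, then $E$ has a basis $u,v$, where the only pole of $u$ is a simple pole at $s_1$ and the only pole of $v$ is a simple pole at $s_2$. The elements $u,v,u^2,v^2$ give a basis of $J^{-2}/A$. Since $uv\in J^{-1}$, the kernel of $\mu$ is spanned by an element $uv-\alpha u-\beta v$.
\item If $s_1=s_2$, then $E$ has a basis $u,v$ with poles of orders $1$ and $2$. The elements $u,v,uv,v^2$ have poles of orders $1,2,3,4$, so they give a basis of $J^{-2}/A$. The kernel of $\mu$ is spanned by an element $u^2-\alpha u-\beta v$ with $\beta\ne0$.
\end{enumerate}
Thus $\mu$ is surjective, and its kernel is a direct summand of rank one. Homogenize the kernel with a new variable $w$. It then defines a conic
\[
Q\subset\mathbb P:=\operatorname{Proj}\Sym(E\oplus Rw),
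\]
flat over $T$.

\emph{Step 2: a first-order identification.}
By Nakayama's lemma, $E$ generates the invertible $A$-module $J^{-1}$. So the map $E\oplus Rw\to J^{-1}$ with $w\mapsto1$ defines a morphism $\phi:\fD\to\mathbb P$ with $\phi^*\mathcal O(1)=J^{-1}$. The equation of $Q$ pulls back into $A=J^2\cdot J^{-2}$. Hence $\phi$ maps $\Spec A/J^2$ into $Q$.

On a geometric fiber we have $\phi=[u:v:1]$.
\begin{enumerate}[label=(\roman*)]
\item In the first case, $Q$ is given by $uv=w(\alpha u+\beta v)$. The marked points go to $[1:0:0]$ and $[0:1:0]$, which are smooth points of $Q$. The functions $w/u$ and $w/v$ pull back to uniformizers at $s_1$ and $s_2$.
\item In the second case, $Q$ is given by $u^2=w(\alpha u+\beta v)$, and it is smooth because $\beta\ne0$. The marked point goes to $[0:1:0]$, and $u/v$ pulls back to a uniformizer.
\end{enumerate}
So $Q$, with the sections $s_a'=\phi\circ s_a$, defines a morphism $T\to\cN$. Moreover, on every geometric fiber, $\phi$ is unramified at the marked points and keeps distinct marked points distinct.

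\emph{Step 3: lifting.}
The schemes $\Spec A/J^n$ are affine, and $Q^{\sm}$ is smooth over $T$. The map $\Spec A/J^2\to Q^{\sm}$ therefore extends successively to every $\Spec A/J^n$. Let $A',I_1',I_2'$ be the ring and ideals attached to $(Q^{\sm},s_1',s_2')$. We obtain a continuous $R$-algebra map $\psi:A'\to A$ with $\psi(I_a')\subset I_a$.

By the last sentence of Step~2, $\psi(I'_a)$ generates $I_a$ on every geometric fiber. By Nakayama's lemma, it generates $I_a$. Now consider the filtration
\[
A\supset I_1\supset J\supset I_1J\supset J^2\supset\cdots
\]
and its analogue for $A'$. Each successive quotient is an invertible module over $A/I_1=R$ or over $A/I_2=R$. On these quotients $\psi$ induces surjections of invertible $R$-modules, hence isomorphisms. Both rings are complete, so $\psi$ is an isomorphism.
\end{proof}

\section{Hecke Correspondences in a Family}\label{sec:hecke}

In this section, $B$ is any family. For every stack over $B$, we write $i$ and $j$ for the inclusions of the parts over $Z$ and $B\setminus Z$.

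\subsection{Gysin map and purity}
Let $\cF,\cG$ be sheaves on a stack over $B$. Pull back the cycle class $i_*k_Z\langle-2\rangle\to k_B$ and tensor it with $\cG$. This gives $i_*i^*\cG\langle-2\rangle\to\cG$, or equivalently
\begin{equation}\label{eq:purity}
i^*\cG\langle-2\rangle\longrightarrow i^!\cG.
\end{equation}
For $b:i^*\cF\to i^*\cG\langle-2\rangle$, define $\Gys(b)$ as the composite
\[
\cF\longrightarrow i_*i^*\cF\xrightarrow{\,i_*b\,}i_*i^*\cG\langle-2\rangle\longrightarrow\cG.
\]
The cycle class restricts to $c_1(N_Z)$ on $Z$. Hence \eqref{eq:normal} gives
\begin{equation}\label{eq:self}
i^*\Gys(b)=\nu^*\hbar\cdot b.
\end{equation}
We say that $\cG$ \emph{satisfies purity} if \eqref{eq:purity} is an isomorphism. In that case \ref{S1} gives an exact sequence
\begin{multline}\label{eq:gysin}
\Hom^0(i^*\cF,i^*\cG\langle-2\rangle)\xrightarrow{\ \Gys\ }\Hom^0(\cF,\cG)\\
\xrightarrow{\ j^*\ }\Hom^0(j^*\cF,j^*\cG)\longrightarrow\Hom^1(i^*\cF,i^*\cG\langle-2\rangle).
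\end{multline}

On a bounded part of $\Hk_B$ we may, as usual, replace the jet group by a finite-type quotient with pro-unipotent kernel. Statements about $K_{V,W}$ and $K_{W,V}$ are understood on the resulting stack of finite type.

\begin{lemma}[Purity]\label{lem:purity}
The sheaves $\delta_B$, $K_{V,W}$ and $K_{W,V}$ satisfy purity.
\end{lemma}

\begin{proof}
The constant sheaf on $B$ satisfies purity because $B$ and $Z$ are smooth. Purity can be checked on a smooth cover, and it is preserved by proper pushforward over $B$.

Choose a smooth atlas $\Spec R\to B$. Trivializing the $G$-bundle gives the pro-smooth atlas $\varprojlim_n\operatorname{Res}_{(A/J^n)/R}X$ of $P_B$. This scheme is affine and pro-smooth over $R$, since $X$ is smooth and affine. By \ref{S2}, the constant sheaf on $P_B$ satisfies purity. So does its pushforward $\delta_B$.

The sheaf $K_{V,W}$ is a proper pushforward from the stack of pairs of composable bounded modifications. Locally in the smooth topology, this stack is the product of $B$ with two bounded parts of the affine Grassmannian. The sheaf being pushed forward is then $k_B\boxtimes\IC_V\boxtimes\IC_W$, which satisfies purity by the K\"unneth formula. The same argument applies to $K_{W,V}$.
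\end{proof}

\subsection{Fusion}
Over $B\setminus Z$ the multidisk is a disjoint union of two disks. There both $K_{V,W}$ and $K_{W,V}$ are the external product of $\IC_V$ on the first disk and $\IC_W$ on the second.

\begin{lemma}[Fusion]\label{lem:fusion}
This identification extends uniquely to a morphism $\eta_B:K_{V,W}\to K_{W,V}$.
\end{lemma}

\begin{proof}
The sheaves $i^*K_{V,W}=\nu^*\IC_{V\otimes W}$ and $i^*K_{W,V}=\nu^*\IC_{W\otimes V}$ are perverse up to a common shift, because $Z$ is smooth. There are no morphisms of negative degree between them. So the outer terms of \eqref{eq:gysin} vanish for $(\cF,\cG)=(K_{V,W},K_{W,V})$.
\end{proof}

By uniqueness, $\eta_B$ is compatible with morphisms of families, and for the square of a curve it is the usual fusion isomorphism.

\subsection{Special correspondences}
The restriction of $\IC_{U,a}*\delta_B$ to $P_B$ is the proper pushforward of $\IC_{U,a}$ from a stack $\mathcal R_a\to P_B$. The fiber of $\mathcal R_a$ over $(\mathcal E,\xi)$ consists of the bounded modifications of $\mathcal E$ at $s_a$ for which $\xi$ stays regular.

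Let $\widehat A$ be the $I_a$-adic completion of $A$. By Beauville--Laszlo gluing \cite[Theorem~1.4.3]{Zhu}, modifications at $s_a$ over $A$ and over $\widehat A$ are the same. After such a modification, $\xi$ can only have a pole along $s_a$. Its polar part is unchanged by completion, since $I_a^{-n}/A=I_a^{-n}\widehat A/\widehat A$. Thus $\mathcal R_a$ is the base change of its local version along $r_a:P_B\to P^{\loc}$, and
\[
(\IC_{U,a}*\delta_B)|_{P_B}=r_a^*\bigl((\IC_U*\delta)|_{P^{\loc}}\bigr).
\]
By adjunction, an element $c_U^{\loc}\in M_U^n$ is a map $(\IC_U*\delta)|_{P^{\loc}}\to k\langle n\rangle$. Its pullback under $r_a$ is, again by adjunction, a map
\[
c_{U,a}:\IC_{U,a}*\delta_B\longrightarrow\delta_B\langle n\rangle.
\]
Define the \emph{commutator} $\kappa_B\in\Hom^0(K_{V,W}*\delta_B,\delta_B\langle d\rangle)$ by
\begin{equation}\label{eq:kappa}
\kappa_B=c_{V,1}\circ(\IC_{V,1}*c_{W,2})-c_{W,2}\circ(\IC_{W,2}*c_{V,1})\circ(\eta_B*\delta_B).
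\end{equation}
By \eqref{eq:restrict}, each $b\in M^{d-2}_{V\otimes W}$ gives an element $\Gys(\nu^*b)$ of the same group. For $B=C^2$, the two terms of \eqref{eq:kappa} are the semi-local correspondences of \cite[(4.35)]{LW}, and $\Gys$ is the map of \cite[(4.56)]{LW}.

\begin{lemma}\label{lem:kappa}
The commutator has the following properties.
\begin{enumerate}
\item We have $j^*\kappa_B=0$.
\item For each $b\in M^{d-2}_{V\otimes W}$, the formation of $\kappa_B-\Gys(\nu^*b)$ commutes with pullback along morphisms of families.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $B\setminus Z$, the stack $Y_B$ is the fiber product of the stacks attached to the two disks, and $\delta_B=\delta\boxtimes\delta$. In these terms $c_{V,1}=c_V^{\loc}\boxtimes\mathrm{id}$ and $c_{W,2}=\mathrm{id}\boxtimes c_W^{\loc}$. Both terms of \eqref{eq:kappa} equal $c_V^{\loc}\boxtimes c_W^{\loc}$.

(2) A morphism of families commutes with the maps $r_a$, so it preserves the $c_{U,a}$. We have seen that it preserves $\eta_B$ and $\nu$. Finally, $Z'=f^{-1}(Z)$ as Cartier divisors, so the cycle class of $Z$ pulls back to that of $Z'$.
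\end{proof}

\section{The Commutator Identity for Conics}\label{sec:identity}

In this section, we apply the excision argument of \cite[\S4.6.4]{LW} to the family $\cN$.

\begin{proposition}\label{prop:conics}
If Assumption~\ref{ass} holds, then $\kappa_{\cN}=\Gys(\nu^*c^{\loc}_{V\otimes W})$.
\end{proposition}

\begin{proof}
\emph{Step 1: restriction to the collision divisor.}
A fixed smooth conic defines a morphism of families $(\mathbb P^1)^2\to\cN$. On collision divisors it is a smooth surjection $\mathbb P^1\to\mathbb BH$. After pullback along this map, $i^*\eta_{\cN}$ and $\nu^*\sigma$ agree, by the description of $\sigma$ in \S\ref{sec:plancherel}. They are morphisms of equally shifted perverse sheaves, so $i^*\eta_{\cN}=\nu^*\sigma$. Also $i^*c_{U,a}=\nu^*c_U^{\loc}$, because over $Z$ the map $r_a$ is the base change of $\nu$. Comparing \eqref{eq:bracket} with \eqref{eq:kappa}, we get
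\begin{equation}\label{eq:diagonal}
i^*\kappa_{\cN}=\nu^*[c_V^{\loc},c_W^{\loc}].
\end{equation}

\emph{Step 2: excision.}
We have $j^*\kappa_{\cN}=0$ by Lemma~\ref{lem:kappa}(1). So $\kappa_{\cN}$ lies in the image of $\Gys$, by Lemma~\ref{lem:purity} and \eqref{eq:gysin}. By Lemma~\ref{lem:collision} and \ref{S3}, the functor $\nu^*$ is fully faithful on sheaves on $Y^{\loc}$. Hence
\[
\kappa_{\cN}=\Gys(\nu^*b)\quad\text{for some }b\in M^{d-2}_{V\otimes W}.
\]
Apply $i^*$. By \eqref{eq:self} and \eqref{eq:diagonal}, we find $\nu^*(\hbar b)=\nu^*[c_V^{\loc},c_W^{\loc}]$, and so $\hbar b=[c_V^{\loc},c_W^{\loc}]$. Assumption~\ref{ass} now gives $b=c^{\loc}_{V\otimes W}$.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:A}}\label{sec:proof}

For a family $B$, put $\epsilon_B=\kappa_B-\Gys(\nu^*c^{\loc}_{V\otimes W})$.

\subsection{From conics to an arbitrary curve}
Choose a closed embedding $C\subset\mathbb P^n$. Let $C'\subset C\times\check{\mathbb P}^n$ be the set of pairs consisting of a point and a hyperplane that does not contain it. It is the complement of a hyperplane section in the Segre embedding, so it is affine. The projection $C'\to C$ is an $\mathbb A^n$-bundle.

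Put $T=C'\times C'$, and pull back the two-pointed curve along the affine-space bundle $p:T\to C^2$. Since $p$ is smooth, $T$ is a family. Since $T$ is affine, Main Theorem~\ref{thm:B} gives morphisms of families
\[
C^2\xleftarrow{\ p\ }T\xrightarrow{\ f\ }\cN.
\]
By Lemma~\ref{lem:kappa}(2) and Proposition~\ref{prop:conics},
\[
p^*\epsilon_{C^2}=\epsilon_T=f^*\epsilon_{\cN}=0.
\]
The map $Y_T\to Y_{C^2}$ is a base change of $p$. So \ref{S3} gives $\epsilon_{C^2}=0$, that is,
\begin{equation}\label{eq:semilocal}
\kappa_{C^2}=\Gys(\nu^*c^{\loc}_{V\otimes W}).
\end{equation}

\subsection{From semi-local to global}
Equation \eqref{eq:semilocal} is the semi-local commutator relation \cite[Conjecture~4.55]{LW}. It remains to quote the reduction of Liu and Wang, which involves neither their vanishing hypotheses nor a condition on the genus.

\begin{proposition}[{\cite[\S\S4.6.1--4.6.3]{LW}}]\label{prop:LW}
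In the setting of \S\ref{sec:setting}, if \eqref{eq:semilocal} holds for $(V,W)=(V^x,V^{x+1})$, then \eqref{eq:A} holds.
\end{proposition}

This reduction uses only the functoriality of cohomological correspondences. For two legs, one pulls \eqref{eq:semilocal} back along restriction from $C$ to the multidisk, forgets the $X$-section by $!$-pushforward, and integrates over $C^2$. The other legs are added by composition. Proposition~\ref{prop:LW} and \eqref{eq:semilocal} prove Main Theorem~\ref{thm:A}. \qed

\begin{remark}\label{rem:lines}
Singular conics cannot be left out of Main Theorem~\ref{thm:B}. For a family of smooth conics, the $\mathrm{PGL}_2$-invariant form $dz_1\,dz_2/(z_1-z_2)^2$ trivializes the line bundle $s_1^*\Omega\otimes s_2^*\Omega\otimes\mathcal O(2Z)$, which depends only on the multidisk. If $C$ has positive genus, this bundle has nonzero Chern class on $C^2$, and hence on $T$, because the class of the diagonal has a nonzero component in $H^1(C)\otimes H^1(C)$. Neither $\mathbb P^1$ nor $\mathbb A^1$ can therefore model the multidisk over $T$. Allowing pairs of lines removes this obstruction.
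\end{remark}

\end{document}
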